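\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\hil}{\mathcal H}
\newcommand{\mfa}{\mathfrak A}
\newcommand{\loc}{\mathfrak A_{\mathrm{loc}}}
\newcommand{\mfb}{\mathfrak B}
\newcommand{\mfc}{\mathfrak C}
\newcommand{\mco}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\xb}{\boldsymbol x}
\newcommand{\yb}{\boldsymbol y}
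\newcommand{\Pb}{\boldsymbol P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cc}{\mathrm c}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mob}{\mathsf G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Asymptotic completeness for infraparticles\\ beyond rational conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dybalski and Tanimoto introduced a notion of asymptotic completeness for two-dimensional massless theories which allows for infraparticles, and established it for chiral and for completely rational conformal nets. We prove it for every diffeomorphism covariant net, in every locally normal representation on the Einstein cylinder. We also give a necessary and sufficient condition, valid in the vacuum representation of any M\"obius covariant net and of any theory of waves: the asymptotic fields must generate the Hilbert space from states of arbitrarily small energy. In M\"obius covariant theories all the particle detectors entering the definition converge on all states of bounded energy, and we compute the subspace which they detect. This yields a counterexample satisfying the trace class condition.
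\end{abstract}

\noindent{\small {\bf Keywords:} asymptotic completeness, infraparticles, Araki--Haag detectors, conformal nets.}

\section{Introduction}

A theory containing infraparticles cannot be expected to have enough scattering states of particles with sharp mass. One can ask instead whether each of its states eventually triggers suitable particle detectors. For massless theories in two dimensions this question was made precise by Dybalski and Tanimoto \cite{DT13}, under the name of generalized asymptotic completeness. They verified the property in three cases: for theories which are complete in the sense of Buchholz' scattering theory of waves \cite{Bu75}, for chiral nets in irreducible product representations, and for completely rational conformal nets. The last result rests on a decomposition of the Hilbert space into a direct sum of irreducible product representations of the chiral observables. In this paper we remove the assumption of rationality. We also characterize generalized asymptotic completeness, by one and the same condition, among all M\"obius covariant nets and among all theories of waves. In the latter class no symmetry other than translations is assumed.

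The detectors in question go back to Araki and Haag \cite{AH67}, and Buchholz showed that their approximants are uniformly bounded on states of bounded energy \cite{Bu90}. Whether they converge on all such states is a long-standing problem. In massive theories there are results for coincidence arrangements, due to Dybalski and G\'erard \cite{DG14}, and for a single detector below the three-particle threshold, due to Kruse \cite{Kr24}. In the massless case \cite{DT12,DT13} give convergence on scattering states of waves and for detectors made of chiral observables. To show that a state escapes detection, however, one has to control all detectors. We do this with a propagation estimate and a splitting of the lightlike momentum into a part carried by the asymptotic fields and a remainder. The idea of such a splitting comes from the infrared analysis of quantum electrodynamics \cite{FMS79,Bu82}; K\"oster used a related construction for chiral subnets \cite{Ko02}.

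We proceed as follows. Section~\ref{framework} recalls the setting of \cite{DT13} and introduces our condition, completeness modulo soft states. In Section~\ref{convergence} we show that it implies generalized asymptotic completeness in any local net (Theorem~\ref{sufficient}). The converse is the subject of Section~\ref{vacuum} (Theorem~\ref{necessary}). It is proved for vacuum representations which either describe waves or have a vacuum separating for the lightcone algebra; for other nets we leave it open. Section~\ref{conformal} treats arbitrary conformal nets (Theorem~\ref{all-conformal}). In Section~\ref{moebius} we turn to M\"obius covariant nets. If their chiral components are conformal, generalized asymptotic completeness turns out to be equivalent to diffeomorphism covariance (Theorem~\ref{moebius-theorem}). We end with counterexamples.

\section{Particle detectors and soft states}\label{framework}

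In this section we collect the definitions from \cite{DT13} and state the condition on which our results are based.

\begin{definition}
A local net $(\mfa,U)$ on $\RR^2$ assigns to each open bounded region $\mco$ a von Neumann algebra $\mfa(\mco)$ on a Hilbert space $\hil$. The assignment preserves inclusions, and algebras of spacelike separated regions commute. Moreover, $U$ is a strongly continuous unitary representation of $\RR^2$, with spectrum in the closed forward lightcone, such that $U(x)\mfa(\mco)U(x)^*=\mfa(\mco+x)$.
\end{definition}

In \cite{DT13} the spectrum is required to fill the lightcone; we do not need this. We write $\loc=\bigcup_{\mco}\mfa(\mco)$, and $\mfa$ for its norm closure. The algebra of an unbounded region, such as the open forward lightcone $V_+$, is the von Neumann algebra generated by the algebras of its bounded subregions. For $x=(t,\xb)$ we put $A(x)=U(x)AU(x)^*$ and $A(\yb)=A(0,\yb)$. If $(H,\Pb)$ generate $U$, then
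\[
U(x)=\e^{i(H_+t_++H_-t_-)},\qquad t_\pm=\frac{t\mp\xb}{\sqrt2},\qquad H_\pm=\frac{H\pm\Pb}{\sqrt2}\ge0 .
\]
The spectral measure of $U$ is $E$, and $\om_\pm$ are the spectral variables of $H_\pm$. Spectral projections of commuting operators are also written as $\one(H_+<\de)$ and so on. We denote by $\D$ the space of vectors of bounded energy, and by $\hil_\cc=P_\cc\hil$ the continuous subspace of $H^2-\Pb^2=2H_+H_-$. The closed linear span of a set $S\subset\hil$ is $[S]$. For integrable functions $f$ on $\RR^2$ and $g$ on $\RR$ we set
\[
A(f)=\int dx\,f(x)A(x),\qquad A[g]=\int ds\,g(s)\,\e^{isH_+}A\e^{-isH_+},
\]
and $\hat f(p)=\int dx\,f(x)\e^{ipx}$, $\hat g(q)=\int ds\,g(s)\e^{iqs}$.

An operator $B$ is almost local if there are $B^{(r)}\in\mfa(\{|t|+|\xb|<r\})$ such that $\|B-B^{(r)}\|$ decreases faster than any power of $r$. The Arveson spectrum $\Sp B$ is the support of the distribution $p\mapsto\int dx\,\e^{-ipx}B(x)$. Thus $\Sp A(f)\subset\supp\hat f$, and for closed $\De$ one has \cite{Ar74}
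\begin{equation}\label{transfer}
BE(\De)\hil\subset E(\overline{\De+\Sp B})\hil .
\end{equation}
For $e>0$ let $\LL_{\pm,e}$ consist of the almost local operators whose Arveson spectrum is a compact subset of $\{\om_\pm\le-e\}$. These operators annihilate $\one(H_\pm<e)\hil$. We use Buchholz' estimate \cite[Lemma~2.2]{Bu90} in the following form, cf.\ \cite[Section~2]{DT13}.

\begin{theorem}[\cite{Bu90}]\label{uniform}
Let $B\in\LL_{\pm,e}$ and let $\De$ be compact. There is a constant $C$ such that $\int d\xb\,\|B(t,\xb)\Psi\|^2\le C\|\Psi\|^2$ for all $\Psi\in E(\De)\hil$ and $t\in\RR$.
\end{theorem}

By \eqref{transfer}, all translates of $B^*B$ map $E(\De)\hil$ into $E(\De')\hil$ for one compact set $\De'$. Testing with vectors from $E(\De')\hil$ and using the Cauchy--Schwarz inequality, we get for measurable $0\le g\le1$ and $\Psi\in E(\De)\hil$
\begin{equation}\label{CS}
\Big\|\int d\xb\,g(\xb)(B^*B)(t,\xb)\Psi\Big\|\le C'\Big(\int d\xb\,g(\xb)\|B(t,\xb)\Psi\|^2\Big)^{1/2}.
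\end{equation}

Fix $0<\nu<1$ and a non-negative $h\in C_0^\infty(\RR)$ of integral one, and let $h_T(t)=T^{-\nu}h(T^{-\nu}(t-T))$. For $0<\eta<1$ let $f_+^\eta:\RR\to[0,1]$ be smooth, zero on $(-\infty,0]$, one on $[\eta,\infty)$, and pointwise increasing as $\eta\to0$. Put $f_-^\eta(\xb)=f_+^\eta(-\xb)$. The detector approximants for $B\in\LL_{\pm,e}$ are the following operators on $\D$:
\[
Q_\pm^{T,\eta}(B)=\int dt\,h_T(t)\int d\xb\,f_\pm^\eta(\xb/t)\,(B^*B)(t,\xb).
\]
Let $\hat\LL_{\pm,e}$ be the set of $B\in\LL_{\pm,e}$ for which $Q_\pm^\out(B)\Psi=\lim_{\eta\to0}\lim_{T\to\infty}Q_\pm^{T,\eta}(B)\Psi$ exists for all $\Psi\in\D$. The operators $Q^\out_\pm(B)$ are symmetric and preserve $\D$. Finally, let $\De_\eps(e_+,e_-)=\{e_\pm\le\om_\pm\le e_\pm+\eps\}$.

\begin{definition}[\cite{DT13}]\label{GAC}
A net satisfies generalized asymptotic completeness if, for all $e_+,e_-,\eps>0$, the subspace $\mathcal K=E(\De_\eps(e_+,e_-))\hil_\cc$ obeys
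\[
\mathcal K=\big[\,Q_+^\out(B_+)Q_-^\out(B_-)\mathcal K\ \big|\ B_\pm\in\hat\LL_{\pm,e_\pm}\,\big].
\]
\end{definition}

We will compare this property with one expressed through the asymptotic fields of \cite{Bu75},
\[
\Phi_\pm(F)=\underset{T\to\infty}{\textrm{s-lim}}\ F_\pm(h_T),\qquad F_\pm(h_T)=\int dt\,h_T(t)F(t,\pm t).
\]
They exist for all $F\in\mfa$ in a vacuum representation. In a general net we call a pair of translation invariant $*$-algebras $\mfc_\pm\subset\loc$ \emph{admissible} if $\Phi_\pm(F)$ exists for every $F\in\mfc_\pm$. Wherever they are defined, the maps $\Phi_\pm$ are contractive and commute with translations. The operator $\Phi_\pm(F)$ commutes with $H_\mp$, because $\|h_T(\cdot-a)-h_T\|_1\to0$. If $F\in\loc$ is localized in $\{t_\pm<a\}$, then $F_\pm(h_T)$ is eventually spacelike to any given bounded subset of $\{t_\pm>a\}$, so
\begin{equation}\label{huygens}
\Phi_\pm(F)\in\mfa(\{t_\pm>a\})' .
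\end{equation}
In particular $\Phi_+(\mfc_+)$ commutes with $\Phi_-(\mfc_-)$.

\begin{definition}\label{soft}
A net is complete modulo soft states if there is an admissible pair $\mfc_\pm$ such that
\[
\big[\,\Phi_+(\mfc_+)\Phi_-(\mfc_-)\one(H<\de)\hil\,\big]=\hil\qquad\text{for every }\de>0 .
\]
\end{definition}

Asymptotic completeness in the sense of waves is the same condition with the vacuum in place of $\one(H<\de)\hil$. We will use the equivalent formulation
\begin{equation}\label{one-sided}
\big[\,\Phi_\pm(\mfc_\pm)\one(H_\pm<\de)\hil\,\big]=\hil\qquad\text{for every $\de>0$ and both signs.}
\end{equation}
Indeed, Definition~\ref{soft} implies \eqref{one-sided} because $\Phi_\mp(\mfc_\mp)$ preserves $\one(H_\pm<\de)\hil$. Conversely, applying $\one(H_+<\de)$ to the $(-)$ case of \eqref{one-sided} shows that $\Phi_-(\mfc_-)\one(H_+<\de,H_-<\de)\hil$ is total in $\one(H_+<\de)\hil$, and one inserts this into the $(+)$ case.

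\section{Convergence of detectors}\label{convergence}

In this section $(\mfa,U)$ is any local net. Here and below, statements made for the sign $(+)$ have mirror images for $(-)$, with the same proofs. Let
\[
\mfb=\bigcup_{a\in\RR}\mfa(V_++(a,0))' .
\]
This is an increasing union, and by \eqref{huygens} it contains the asymptotic fields of local operators. For $e>0$ we define
\[
\D_{+,e}=\D\cap\big[\loc\one(H_+<e)\hil\big]\cap\big[\mfb\,\one(H_+<e)\hil\big].
\]
In these states a detector can only respond near the light ray $\xb=t$.

\begin{lemma}\label{propagation}
Let $B\in\LL_{+,e}$ and $\Psi\in\D_{+,e}$. Then
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\int_{\xb\ge0,\ |\xb-t|\ge R}d\xb\,\|B(t,\xb)\Psi\|^2=0 .
\]
\end{lemma}

\begin{proof}
We treat the regions $\xb\ge t$ and $0\le\xb\le t$ separately. Let $X\in\loc$ in the first case and $X\in\mfb$ in the second. There is a constant $a$, depending on $X$, such that in the region under consideration $B^{(r)}(t,\xb)$ commutes with $X(s,0)$ whenever $r\le|\xb-t|-|s|-a$. In the first case this is locality. In the second it holds because $B^{(r)}(t-s,\xb)$ is localized in $V_++(a,0)$. By almost locality,
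\begin{equation}\label{comm}
\|[B(t,\xb),X(s,0)]\|\le C(1+|s|)^2(1+|\xb-t|)^{-2}.
\end{equation}

Choose $g$ with $\hat g\in C_0^\infty(\RR)$ and $\hat g(H)\Psi=\Psi$. For $\Psi_0\in\one(H_+<e)\hil$ we have $B(t,\xb)\e^{isH}\Psi_0=0$, and therefore
\[
B(t,\xb)\hat g(H)X\Psi_0=\int ds\,g(s)\,[B(t,\xb),X(s,0)]\,\e^{isH}\Psi_0 .
\]
By \eqref{comm} the claim holds, in the respective region, for finite sums of vectors $\hat g(H)X\Psi_0$. Such sums approximate $\Psi$ and satisfy a common energy bound. By Theorem~\ref{uniform} the error of the approximation is small uniformly in $t$ and $R$.
\end{proof}

Suppose that $B\in\LL_{+,e}$ and that $\Phi_+(B^*B)$ exists. The integrals of $\Phi_+(B^*B)(\yb)$ over compact sets form an increasing net of positive operators. They map $E(\De)\hil$ into $E(\De')\hil$, and by Theorem~\ref{uniform} their compressions to $E(\De')\hil$ are uniformly bounded. Hence
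\begin{equation}\label{G}
G_+(B)=\int d\yb\,\Phi_+(B^*B)(\yb)
\end{equation}
converges strongly on $\D$. It is invariant under spatial translations and under translations along $(1,1)$, so it commutes with $U$. If $\Phi_+(B)$ exists too, the inequality $\|B_+(h_T)\Psi\|^2\le(\Psi|(B^*B)_+(h_T)\Psi)$ gives
\begin{equation}\label{schwarz}
\int d\yb\,\|\Phi_+(B)(\yb)\Psi\|^2\le(\Psi|G_+(B)\Psi)<\infty,\qquad\Psi\in\D .
\end{equation}

\begin{proposition}\label{limit}
Let $B\in\LL_{+,e}$ be such that $\Phi_+(B^*B)$ exists. Then for $\Psi\in\D_{+,e}$ and $0<\eta<1$
\[
\lim_{T\to\infty}Q_+^{T,\eta}(B)\Psi=G_+(B)\Psi .
\]
\end{proposition}

\begin{proof}
Substitute $\xb=t+\yb$ and fix $R$. For large $T$ we have $f_+^\eta(1+\yb/t)=1$ for all $|\yb|\le R$ and $t\in\supp h_T$. The contribution of $|\yb|\le R$ is then $\int_{-R}^Rd\yb\,(B^*B)_+(h_T)(\yb)\Psi$. By dominated convergence it tends to $\int_{-R}^Rd\yb\,\Phi_+(B^*B)(\yb)\Psi$. By \eqref{CS} and Lemma~\ref{propagation}, the contribution of $|\yb|>R$ tends to zero as $R\to\infty$, uniformly for large $T$.
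\end{proof}

Given an admissible pair, we put
\[
\mfc_{+,e}=\{\,F(f)\mid F\in\mfc_+,\ \hat f\in C_0^\infty(\{\om_+<-e\})\,\}\subset\LL_{+,e}.
\]
For $B\in\mfc_{+,e}$ both $B$ and $B^*B$ are integrals of bounded families in $\mfc_+$ against Schwartz functions. So $\Phi_+(B)$ and $\Phi_+(B^*B)$ exist by dominated convergence. The next lemma adapts the spectral arguments of \cite[Section~4]{DT13}, which originate in \cite{BF82}, to reducible algebras.

\begin{lemma}\label{spectral}
Let $K\ge0$ be a self-adjoint operator commuting with $U$, such that $\Ad\e^{isK}=\Ad\e^{isH_+}$ on $\Phi_+(\mfc_+)$. Assume that $[\Phi_+(\mfc_+)\one(K<\kappa)\hil]=\hil$ for all $\kappa>0$.
\begin{enumerate}
\item[(a)] If $\hat g\in C_0^\infty(\RR)$ equals one near $[a-\kappa,b]$, then
\[
\one(a\le K\le b)\hil\subset\big[\,\Phi_+(F[g])\one(K<\kappa)\hil\ \big|\ F\in\mfc_+\,\big].
\]
\item[(b)] If $\Phi_+(B)\Psi=0$ for all $B\in\mfc_{+,e}$, then $\one(K>e)\Psi=0$.
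\item[(c)] If $\Psi\in\D$ and $\e^{isK}\Psi=V(s)\Psi$ for all $s$, with unitaries $V(s)\in\Phi_+(\mfc_+)'$, then $K\Psi=0$. In particular, $K$ has no positive eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The span on the right is invariant under $\e^{isK}$, hence under $P=\one(a\le K\le b)$. It therefore contains the vectors $P\Phi_+(F[g])\Psi_0=P\Phi_+(F)\Psi_0$ with $\Psi_0\in\one(K<\kappa)\hil$. These are total in $P\hil$.

(b) Let $e<a<b$ and $\kappa<a-e$. Choose $g$ as in (a) with $\supp\hat g\subset(e,\infty)$. Put $\hat f(\om_+,\om_-)=\overline{\hat g(-\om_+)}\,u(\om_-)$, where $u\in C_0^\infty(\RR)$ and $u(0)=1$. Then $F^*(f)\in\mfc_{+,e}$, and $\Phi_+(F^*(f))=\Phi_+(F[g])^*$ since $\Phi_+(F)$ commutes with $H_-$. So $\Psi$ is orthogonal to the span in (a), and $\one(a\le K\le b)\Psi=0$.

(c) For $B\in\mfc_{+,e}$ we have $\|\Phi_+(B)(\yb)\Psi\|=\|\Phi_+(B)\e^{i\yb K/\sqrt2}\Psi\|=\|\Phi_+(B)\Psi\|$. By \eqref{schwarz} this constant is zero. As $e>0$ is arbitrary, (b) gives $K\Psi=0$. The last claim follows because vectors from $\D$ are dense in each eigenspace of $K$.
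\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{sufficient}
A net which is complete modulo soft states satisfies generalized asymptotic completeness. Moreover, in such a net every $B\in\LL_{\pm,e}$ for which $\Phi_\pm(B^*B)$ exists belongs to $\hat\LL_{\pm,e}$, and $Q_\pm^\out(B)=G_\pm(B)$.
\end{theorem}

\begin{proof}
The elements of $\Phi_\pm(\mfc_\pm)$ lie in $\mfb$ and are strong limits of local operators. So \eqref{one-sided} gives $\D_{\pm,e}=\D$, and Proposition~\ref{limit} yields the second assertion. In particular $\mfc_{\pm,e}\subset\hat\LL_{\pm,e}$.

Let $\mathcal K=E(\De_\eps(e_+,e_-))\hil_\cc$. The operators $G_\pm(B)$, $B\in\mfc_{\pm,e_\pm}$, commute with $U$, so they restrict to bounded self-adjoint operators on $\mathcal K$. Suppose that $\Psi\in\mathcal K$ is annihilated by all these $G_+(B)$. Then $\Phi_+(B)\Psi=0$ by \eqref{schwarz} and continuity in $\yb$. Lemma~\ref{spectral} applies with $K=H_+$. Part (b) gives $H_+\Psi=e_+\Psi$, and part (c) gives $\Psi=0$. Thus the subspaces $G_+(B)\mathcal K$ together span $\mathcal K$. The same holds for the $G_-(B)$, and hence for the products.
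\end{proof}

\begin{remark}
The theorem contains the results of \cite[Sections~3 and~4]{DT13}. A theory which is complete in the sense of waves clearly satisfies Definition~\ref{soft}. For a chiral net $\A_{\mathrm L}\otimes\A_{\mathrm R}$ one takes for $\mfc_\pm$ the local operators of the two factors. On them $\Phi_\pm$ is the identity, and \eqref{one-sided} holds because each factor is irreducible and has spectrum $[0,\infty)$.
\end{remark}

\section{Vacuum representations}\label{vacuum}

We now assume that the net is in a vacuum representation: the $U$-invariant vectors are the multiples of a unit vector $\Om$, which is cyclic for $\mfa$. Then $\mfc_\pm=\loc$ is admissible \cite{Bu75}. Let $\Pi_\pm$ be the projection onto $\hil_\pm=\ker H_\mp$. As in \cite{DT13}, the net \emph{describes waves} if both $\hil_+$ and $\hil_-$ differ from $\CC\Om$. The mean ergodic theorem gives
\begin{equation}\label{ergodic}
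\Phi_+(F)\Pi_+=\Pi_+F\Pi_+,\qquad F\in\mfa .
\end{equation}
We introduce the von Neumann algebras
\[
\M_+=\Phi_+(\mfa)'',\qquad \M_+(a)=\M_+\cap\mfa(\{t_+>a\})' .
\]
They satisfy $\Ad\e^{isH_+}(\M_+(a))=\M_+(a+s)$. Any local operator is moved into $\{t_+>a\}$, and into $V_+$, by an open set of translations. By the Reeh--Schlieder argument $\Om$ is therefore cyclic for the algebras of these regions. In particular it is separating for $\M_+(a)$, and a bounded sequence in $\M_+(a)$ converges strongly as soon as it converges on $\Om$.

The following lemma is close to Tanimoto's observation that asymptotic fields are conditional expectations \cite{Ta12}.

\begin{lemma}\label{algebra}
The linear space $\Phi_+(\loc)$ is strongly dense in $\M_+$.
\end{lemma}

\begin{proof}
Let $F,F'\in\loc$ be localized in $\{t_+<a\}$. The operators $\Phi_+(FF'_+(h_S))$ are uniformly bounded and lie in $\M_+(a)$, by \eqref{huygens}. By \eqref{ergodic}, their values on $\Om$ tend to $\Pi_+F\Pi_+F'\Om=\Phi_+(F)\Phi_+(F')\Om$ as $S\to\infty$. Hence they converge strongly to $\Phi_+(F)\Phi_+(F')$. So the strong closure of the self-adjoint unital space $\Phi_+(\loc)$ is an algebra.
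\end{proof}

The group $\e^{isH_+}$ normalizes $\M_+$ and has a positive generator. The Borchers--Arveson theorem \cite{Bo66,Ar74} then provides a \emph{minimal} generator $K_+\ge0$. It satisfies $\e^{isK_+}\in\M_+$ and $\Ad\e^{isK_+}=\Ad\e^{isH_+}$ on $\M_+$, and the projections $\one(K_+<\kappa)$, $\kappa>0$, have central support one in $\M_+$. (For this form of minimality see \cite[Section~3.3]{JN21}.) By Lemma~\ref{algebra} the last property reads
\begin{equation}\label{minimal}
\big[\Phi_+(\loc)\one(K_+<\kappa)\hil\big]=\hil,\qquad\kappa>0 .
\end{equation}
The operator $K_+$ commutes with $H_+$ and with $H_-$, so Lemma~\ref{spectral} applies to it. We write
\[
H_+=K_++K_+' ,
\]
where $K_+'$ generates the group $\e^{isH_+}\e^{-isK_+}\in\M_+'$. By \eqref{minimal}, a non-zero spectral projection of $K'_+$ has non-zero product with each $\one(K_+<\kappa)$. Since $H_+\ge0$, this forces $K_+'\ge0$. Consequently $K_+'\Om=0$, and so
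\begin{equation}\label{on-waves}
K_+'=0\quad\text{on}\quad[\M_+\Om]=\ker H_- .
\end{equation}
Applying $\one(K_+'\le e-\kappa)$ to \eqref{minimal} and letting $\kappa\to0$, we also obtain
\begin{equation}\label{small-remainder}
\big[\Phi_+(\loc)\one(H_+<e)\hil\big]=\one(K_+'<e)\hil .
\end{equation}
Here the inclusion $\subset$ holds because the right side is $\M_+$-invariant and contains $\one(H_+<e)\hil$.

For $B\in\LL_{+,e}$ the operator $\Phi_+(B^*B)$ obviously vanishes where $H_+<e$. The key step is to show that it vanishes where $K_+<e$. This does not follow by acting with $\M_+'$, since a part of $K_+'$ might be affiliated with the centre of $\M_+$.

\begin{proposition}\label{key}
If $B\in\LL_{+,e}$, then $\Phi_+(B^*B)\one(K_+<e)=0$. The common kernel in $\D$ of the operators $G_+(B)$, $B\in\LL_{+,e}$, is $\D\cap\one(K_+<e)\hil$.
\end{proposition}

\begin{proof}
Let $\theta>0$ be the minimum, over the circle $|z-i|=\frac12$, of the harmonic measure of $[3,\infty)$ in the upper half-plane. Fix $0<b<e$, and put $\gamma=(e-b)/5$ and $\kappa=\theta\gamma/2$. Choose $\hat g\in C_0^\infty((-\infty,b+\gamma))$ equal to one near $[-\kappa,b]$. By Lemma~\ref{spectral}(a), the first assertion follows if we show that
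\begin{equation}\label{goal}
Y\one(K_+<\kappa)=0,\qquad\text{where } Y=\Phi_+(B^*B)\Phi_+(F[g]),\quad F\in\loc .
\end{equation}

We first approximate $Y$ by localized operators which almost annihilate the vacuum. There is $k$ with $\hat k\in C_0^\infty((-\infty,-e+\gamma))$ and $B=B[k]$. Let $k_L,k_L^0$ and $g_L,g_L^0$ be the functions given by Lemma~\ref{cutoff}, and set
\[
B_L=B^{(L)}[k_L],\qquad Y_L=\Phi_+(B_L^*B_L)\Phi_+(F[g_L]).
\]
Then $Y_L\to Y$ in norm as $L\to\infty$. For large $L$ the local operators $B_L$ and $F[g_L]$ are localized in $\{t_+<2L\}$, so $Y_L\in\M_+(2L)$. The vector $\Pi_+F[g_L^0]\Om$ has $H_+\le b+2\gamma$. The operator $B^{(L)}[k_L^0]$ lowers $H_+$ by at least $e-2\gamma>b+2\gamma$, so it annihilates this vector. With \eqref{ergodic} and Lemma~\ref{cutoff} we get
\[
\|Y_L\Om\|\le\|B_L\|\,\|B_L\Pi_+F[g_L]\Om\|\le C\e^{-\gamma L/2}.
\]

Next fix $A\in\loc$ and consider $\xi_L(z)=Y_L\e^{izK_+}A\Om$. This function is analytic in the upper half-plane, continuous on its closure, and bounded uniformly in $L$. For real $s\ge3L$ the operator
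\[
\e^{-isK_+}Y_L\e^{isK_+}=\e^{-isH_+}Y_L\e^{isH_+}
\]
belongs to $\M_+(-L)$. For large $L$ it therefore commutes with $A$, and $\|\xi_L(s)\|\le\|A\|\,\|Y_L\Om\|$. The two-constants theorem now yields
\begin{equation}\label{circle}
\|\xi_L(z)\|\le C\e^{-\theta\gamma L/2}=C\e^{-\kappa L}\qquad\text{for }|z-iL|=L/2 .
\end{equation}
The Taylor polynomial of $\xi_L$ at $iL$ of degree $\lfloor\kappa L\rfloor$, evaluated at $z=0$, is
\[
\sum_{j\le\kappa L}\frac{(-iL)^j}{j!}\,\xi_L^{(j)}(iL)=Y_L\,p_L(K_+)A\Om,\qquad p_L(\lambda)=\e^{-L\lambda}\sum_{j\le\kappa L}\frac{(L\lambda)^j}{j!}.
\]
By \eqref{circle} and Cauchy's estimates the $j$-th term has norm at most $C2^j\e^{-\kappa L}$. The sum is thus bounded by $2C(2/\e)^{\kappa L}$, which tends to zero.

On the other hand, $p_L(\lambda)$ is the probability that a Poisson variable of mean $L\lambda$ does not exceed $\kappa L$. So $p_L$ converges boundedly and pointwise to the function $p$ which equals $1$ on $[0,\kappa)$, $\frac12$ at $\kappa$ and $0$ on $(\kappa,\infty)$. We conclude that $Yp(K_+)A\Om=0$. As $\Om$ is cyclic, $Yp(K_+)=0$, which gives \eqref{goal}.

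The first assertion shows that every $G_+(B)$ vanishes on $\D\cap\one(K_+<e)\hil$. Conversely, a vector in the common kernel lies in $\one(K_+<e)\hil$ by \eqref{schwarz} and Lemma~\ref{spectral}(b),(c).
\end{proof}

This leads to the announced characterization.

\begin{theorem}\label{necessary}
Let $(\mfa,U)$ be a net in a vacuum representation. Suppose that
\begin{enumerate}
\item[(A)] it describes waves, or
\item[(B)] $\Om$ is separating for $\mfa(V_+)$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] generalized asymptotic completeness;
\item[(ii)] completeness modulo soft states;
\item[(iii)] $K_+=H_+$ and $K_-=H_-$.
\end{enumerate}
In case (B), whether or not these conditions hold, we have $\hat\LL_{\pm,e}=\LL_{\pm,e}$ and $Q^\out_\pm(B)=G_\pm(B)$, and for compact $\De$
\begin{equation}\label{detected}
\big[\,Q_+^\out(B_+)Q_-^\out(B_-)E(\De)\hil\ \big|\ B_\pm\in\LL_{\pm,e_\pm}\big]=\one(K_+\ge e_+,\,K_-\ge e_-)E(\De)\hil .
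\end{equation}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by \eqref{one-sided} and \eqref{small-remainder}. They imply (i) by Theorem~\ref{sufficient}.

In case (B) the vacuum is cyclic for $\mfb$, so $\D_{\pm,e}=\D$ and Proposition~\ref{limit} applies to all $B$ and $\Psi$. The operators $G_\pm(B)$ are bounded and self-adjoint on $E(\De)\hil$. They commute with $K_+$ and $K_-$, because they are translation invariant and $\M_+$ commutes with $\M_-$. Hence \eqref{detected} follows from Proposition~\ref{key}.

It remains to derive (iii) from (i). We use (i) only through the following consequence:
\begin{equation}\label{seen}
\Psi\in E(\De_\eps(e_+,e_-))\hil_\cc,\quad Q_+^\out(B)\Psi=0\ \text{ for all }B\in\hat\LL_{+,e_+}\quad\Longrightarrow\quad\Psi=0 .
\end{equation}
By Lemma~\ref{commute} the mirror image of \eqref{seen} holds as well. So it suffices to prove $K_+'=0$.

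\emph{Case (B).} By Proposition~\ref{key} and \eqref{seen}, $P_\cc E(\De_\eps(e_+,e_-))\one(K_+<e_+)=0$. Letting $e_\pm,\eps$ run through the positive rationals, we get $P_\cc\one(K_+'>0,H_->0)=0$.

The vacuum is cyclic and separating for $\mfa(V_+)$, and $\Ad\e^{isH_\pm}$ maps this algebra into itself for $s\ge0$. By Borchers' theorem \cite{Bo92}, its modular unitaries therefore transform both $H_\pm$ into $\e^{-2\pi\tau}H_\pm$, where $\tau$ is the modular parameter. An eigenvector of $H_+H_-$ with a positive eigenvalue would have an orbit of mutually orthogonal vectors, contradicting strong continuity. So $P_\cc=\one(H_+H_->0)$. Now $K_+'>0$ implies $H_+>0$, and also $H_->0$ by \eqref{on-waves}. Therefore $K_+'=0$.

\emph{Case (A).} Let $\Psi$ be in the range of $P_\cc E(\De_\eps(e_+,e_-))\one(K_+<e_+,K_+'<e_+)$. By \eqref{small-remainder}, $\Psi\in\D_{+,e_+}$. Propositions~\ref{limit} and~\ref{key} give $Q_+^\out(B)\Psi=G_+(B)\Psi=0$ for all $B\in\hat\LL_{+,e_+}$, so $\Psi=0$. For any $k,k'>0$ there is a rational $e_+$ with $\max(k,k')<e_+<k+k'$. Hence
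\begin{equation}\label{exclusive}
P_\cc\,\one(K_+>0,\ K_+'>0,\ H_->0)=0 .
\end{equation}

The projection $P_\cc$ can be dropped here. Indeed, let $\Psi\in\D\cap\one(K_+>0,H_->0)\hil$ satisfy $2H_+H_-\Psi=m^2\Psi$. Then $\e^{isK_+}\Psi=\e^{is\varphi(K_+',H_-)}\Psi$, where $\varphi(k',q)=m^2/(2q)-k'$ for $q>0$ and $\varphi(k',0)=0$. These unitaries lie in $\M_+'$, so $\Psi=0$ by Lemma~\ref{spectral}(c). Thus $\one(K_+>0,H_->0)\le P_\cc$. By \eqref{on-waves} the condition $H_->0$ in \eqref{exclusive} is redundant too. We arrive at
\[
K_+Z=0,\qquad\text{where } Z=\one(K_+'>0)\in\M_+' .
\]

Consequently $\e^{isH_+}X\e^{-isH_+}Z=XZ$ for all $X\in\M_+$. Let $X\in\M_+(a)$. The averages of $\e^{isH_+}X\e^{-isH_+}$ over $s\in[-n,0]$ lie in $\M_+(a)$. On $\Om$ they converge to $(\Om|X\Om)\Om$, by the mean ergodic theorem and because $\ker H_+\cap\ker H_-=\CC\Om$. So they converge strongly to $(\Om|X\Om)1$, and
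\[
XZ=(\Om|X\Om)Z,\qquad X\in\M_+(a).
\]
Since $\hil_+\ne\CC\Om$, there is $X\in\Phi_+(\loc)$ with $(\Om|X\Om)=0$ and $X\Om\ne0$. Then $0=X^*XZ=\|X\Om\|^2Z$. Hence $Z=0$, that is, $K_+'=0$.
\end{proof}

\begin{remark}
The implications (iii)$\Leftrightarrow$(ii)$\Rightarrow$(i) hold in every vacuum representation. We do not know whether (i) implies (ii) when both (A) and (B) fail. One would have to exclude massless excitations which fall behind every light ray by an unbounded distance. In case (A) this was achieved by adding a wave to the state.
\end{remark}

\section{Conformal nets}\label{conformal}

In this section we show that diffeomorphism covariance alone implies completeness modulo soft states. From now on Hilbert spaces are separable, and local algebras are generated by those of double cones. We write double cones as $I\times J$ in the coordinates $(t_+,t_-)$.

Let $\Mob$ be the universal cover of the M\"obius group, with unit $\iota$. A net in a vacuum representation is \emph{M\"obius covariant} if $U$ extends to a representation of $\Mob\times\Mob$ which fixes $\Om$ and is covariant for the local action on $(t_+,t_-)$. Such a net extends to the Einstein cylinder, where it satisfies Haag duality \cite{BGL93,KL04}. The lightcone $V_+$ and the half-strips $I\times(a,\infty)$ are double cones of the cylinder. In particular, $\Om$ is separating for their algebras. The \emph{chiral components}
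\[
\A_+(I)=\mfa(I\times J)\cap U(\iota\times\Mob)',\qquad \A_-(J)=\mfa(I\times J)\cap U(\Mob\times\iota)'
\]
commute with each other and restrict to M\"obius covariant nets on $S^1$ on the subspaces $\hil_\pm$ \cite{Re00,Ta12}.

The net is \emph{conformal} if $U$ extends further to a covariant projective representation of the product of two copies of the universal cover of $\mathrm{Diff}_+(S^1)$, such that $U(g)$ commutes with $\mfa(\mco)$ whenever $g$ is the identity on $\mco$. If $\rho$ is supported in $I$, a unitary representing $\rho\times\iota$ then lies in $\mfa(I\times J)$ by duality \cite[Proposition~2.1]{Ta12}. It commutes with $U(\iota\times\Mob)$ up to a character of $\Mob$, which is trivial. So it lies in $\A_+(I)$, and $\A_\pm$ are conformal nets on $S^1$.

The next lemma shows that local chiral observables can reduce $H_+$ by any given factor.

\begin{lemma}\label{cooling}
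Let $(\mfa,U)$ be conformal and $\lambda>1$. There are unitaries $W_R\in\A_+(I_R)$, with bounded intervals $I_R\subset\RR$, such that for all $s\in\RR$
\begin{equation}\label{w}
w_R(s):=\e^{-isH_+/\lambda}\,W_R^*\,\e^{isH_+}W_R\ \longrightarrow\ 1\qquad\text{strongly as }R\to\infty .
\end{equation}
For $|s|\le\lambda R$ the unitary $w_R(s)$ represents a diffeomorphism which is the identity on $[-2R,2R]$.
\end{lemma}

\begin{proof}
Let $\rho$ be a compactly supported diffeomorphism of $\RR$ with $\rho(u)=\lambda u$ for $|u|\le3$, and let $W_1$ represent $\rho\times\iota$. Let $D_R$ implement the dilation $t_+\mapsto Rt_+$, and put $W_R=D_RW_1D_R^*$. The unitary $w_1(s)$ represents $u\mapsto\rho^{-1}(\rho(u)+s)-s/\lambda$, which is the identity on $[-2,2]$ if $|s|\le\lambda$. Since
\[
w_R(s)=D_R\,w_1(s/R)\,D_R^*,
\]
the last assertion follows. Hence any $F\in\loc$ commutes with $w_R(s)$ for large $R$, and then
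\[
\|(w_R(s)-1)F\Om\|\le\|F\|\,\|(w_1(s/R)-1)\Om\|\longrightarrow0 .
\]
As $\Om$ is cyclic, this proves \eqref{w}.
\end{proof}

To pass to charged representations we use the following known facts. Let $\A$ be a conformal net on $S^1$. Let $\mathcal G$ be the group of pairs $(\rho,W)$, where $\rho$ belongs to the universal cover of $\mathrm{Diff}_+(S^1)$ and $W$ is a unitary representing $\rho$ on the vacuum space. It contains $\Mob$. For each locally normal representation $\pi$ of $\A$ there is a unique continuous unitary representation $V^\pi$ of $\mathcal G$ with
\begin{equation}\label{henriques}
V^\pi(\rho,W)=\pi_I(W)\qquad\text{whenever $\rho$ is supported in an interval $I\subset S^1$;}
\end{equation}
see \cite{He19} and \cite[Theorem~2.2]{Gu21}. It takes values in $\bigvee_I\pi_I(\A(I))$. Its restriction to $\Mob$ implements M\"obius covariance in $\pi$ \cite{DFK04} and has positive energy \cite{We06}.

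By a locally normal representation of a two-dimensional conformal net we mean a family $\pi$ of normal representations of the double cone algebras of the cylinder, compatible with inclusions. It restricts to locally normal representations of $\A_\pm$, which give two commuting representations $V_\pm^\pi$. As in \cite[Section~5]{DT13}, the translations $U_\pi$ are the ones obtained in this way from local diffeomorphisms. We call their generators $H_\pm^\pi$.

They act covariantly on $\pi(\mfa)$. Indeed, given $I\times J\subset\RR^2$, a translation of $t_+$ factors as $\rho_1\rho_2$, with $\rho_1$ compactly supported in $\RR$ and $\rho_2$ trivial near $\bar I$. A representative of $\rho_2$ commutes with $\mfa(I\times J)$ inside a common double cone algebra, so this remains true in $\pi$. Thus $(\pi(\mfa),U_\pi)$ is a local net on $\RR^2$.

\begin{theorem}\label{all-conformal}
Every conformal net on $\RR^2$, in the vacuum representation and in any other locally normal representation, is complete modulo soft states and satisfies generalized asymptotic completeness. All its detectors converge: $\hat\LL_{\pm,e}=\LL_{\pm,e}$, and $Q_\pm^\out(B)$ is given by \eqref{G} and its mirror image.
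\end{theorem}

\begin{proof}
For $F\in\loc$ the operators $F_\pm(h_T)$, $T\ge1$, lie in the algebra of a half-strip, on which $\pi$ is normal. So the asymptotic fields exist on all of $\pi(\mfa)$. By Theorem~\ref{sufficient} it is enough to check \eqref{one-sided}.

Let $I_\infty\subset S^1$ be the complement of $[-1,1]$. For large $R$ the unitary $w_R(s)$ represents a diffeomorphism supported in $I_\infty$. By normality on $\A_+(I_\infty)$ we get $\pi(w_R(s))\to1$ strongly. The definition of $w_R(s)$, restricted to $\hil_+$, is a relation in $\mathcal G$. Applying $V_+^\pi$ to it and using \eqref{henriques}, we obtain
\[
\pi(W_R)^*\e^{isH_+^\pi}\pi(W_R)\longrightarrow\e^{isH_+^\pi/\lambda}\qquad\text{strongly.}
\]
Let $\chi\in C_0^\infty((-\de,\de))$ with $\chi(0)=1$. Integrating against the inverse Fourier transform of $\chi$, we find for any vector $\Psi$
\[
\chi(H_+^\pi/\lambda)\Psi=\lim_{R\to\infty}\pi(W_R^*)\,\chi(H_+^\pi)\,\pi(W_R)\Psi .
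\]
The local operator $\pi(W_R^*)$ commutes with $H_-^\pi$, so it equals $\Phi_+(\pi(W_R^*))$. Hence $\chi(H_+^\pi/\lambda)\Psi$ belongs to the span in \eqref{one-sided}. Letting $\lambda\to\infty$, we see that $\Psi$ does too. The case $(-)$ is the same.
\end{proof}

No decomposition into sectors was used. The chiral observables may have infinite index, and their representation may be a continuous direct integral or fail to be of type~I.

\section{M\"obius covariant nets}\label{moebius}

Without diffeomorphism covariance the detectors still converge, but they may miss some states. In this section we describe when this happens.

We first recall from \cite[Section~5.2]{Ta12} that $\Phi_+(\mfa(I\times J))=\A_+(I)$, and include the short argument. Let $X=\Phi_+(F)$ with $F\in\mfa(I\times J)$, so that $X\in\mfa(I\times(0,\infty))$. The vector $X\Om$ is fixed by the translations in $\iota\times\Mob$, hence by all of $\iota\times\Mob$. For $g$ near $\iota$, the operators $X$ and $\Ad U(\iota\times g)(X)$ lie in a common double cone algebra and agree on $\Om$, so they are equal. Thus $X$ commutes with $U(\iota\times\Mob)$ and belongs to $\A_+(I)$. Conversely, $\Phi_+$ fixes the elements of $\A_+(I)$.

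\begin{theorem}\label{moebius-theorem}
Let $(\mfa,U)$ be a M\"obius covariant net in the vacuum representation.
\begin{enumerate}
\item[(a)] All detectors converge on $\D$, and formula \eqref{detected} holds.
\item[(b)] Generalized asymptotic completeness holds if and only if, for both signs and all $\de>0$,
\[
\big[\,\A_\pm(I)\one(H_\pm<\de)\hil\ \big|\ I\subset\RR\text{ bounded}\,\big]=\hil .
\]
\item[(c)] Suppose that the chiral components are conformal nets on $S^1$. Then generalized asymptotic completeness holds if and only if $(\mfa,U)$ is conformal.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (b) are case (B) of Theorem~\ref{necessary}. One direction of (c) is Theorem~\ref{all-conformal}.

For the other, let $\mathcal N=\bigvee_{I\subset S^1}\A_+(I)$. By Theorem~\ref{necessary}, $\e^{isH_+}\in\M_+\subset\mathcal N$. The elements $g\in\Mob$ with $U(g\times\iota)\in\mathcal N$ form a normal subgroup containing the translations, so they exhaust $\Mob$. Let $V_+$ be the representation \eqref{henriques} for the action of $\A_+$ on $\hil$. For $g\in\Mob$ the unitaries $V_+(g)$ and $U(g\times\iota)$ lie in $\mathcal N$ and induce the same automorphism of it. Their quotient is a homomorphism from the perfect group $\Mob$ into the centre of $\mathcal N$, so they coincide (cf.\ \cite{Ko02}). The same holds for $V_-$. Hence $V_+V_-$ is a projective extension of $U$ to pairs of diffeomorphisms.

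If $\rho$ is the identity on $I$, then $V_+(\rho)$ lies in the chiral algebra of the complementary interval, so it commutes with $\mfa(I\times J)$. To check covariance we may, after composing with an element of $\Mob$, assume $\rho I=I$. For any interval $I_1\supset\bar I$ write $\rho=\rho_1\rho_2$, with $\rho_1$ supported in $I_1$ and $\rho_2$ trivial on $I$. Then $\Ad V_+(\rho)$ maps $\mfa(I\times J)$ into $\mfa(I_1\times J)$. By M\"obius covariance and the continuity of $U$, the intersection of these algebras over $I_1$ is $\mfa(I\times J)$. Applying this also to $\rho^{-1}$, and to $V_-$, we conclude that the net is conformal.
\end{proof}

It was suggested in \cite{DT13} that some generalized free fields might violate Definition~\ref{GAC}, because they have too many local degrees of freedom. We can now confirm the failure, even for a field which satisfies the trace class condition.

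\begin{example}
Consider the generalized free field with two-point function $(t_+-i0)^{-2}(t_--i0)^{-2}$. Its one-particle space $L^2(\RR_+^2,\om_+\om_-\,d\om_+d\om_-)$ carries the tensor product of two representations of $\Mob$ of lowest weight one, and its net is M\"obius covariant (cf.\ \cite{MT19}). The conformal Hamiltonian satisfies
\[
\Tr\e^{-\beta(L_0+\bar L_0)}=\prod_{m,n\ge1}\big(1-\e^{-\beta(m+n)}\big)^{-1}<\infty,\qquad\beta>0 .
\]
The spectral measure of $U$ is absolutely continuous on $\Om^\perp$. So $\hil_\cc=\Om^\perp$ and $\hil_\pm=\CC\Om$, whence $\M_\pm=\CC1$ and $K_\pm=0$. By Theorem~\ref{necessary} and Proposition~\ref{key} every detector converges to zero, and generalized asymptotic completeness fails.

The tensor product of this net with a conformal net whose chiral components are non-trivial describes waves and has non-zero detectors. It is incomplete as well, since $K_\pm'$ are the lightlike momenta of the first factor.
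\end{example}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{cutoff}
Let $\gamma>0$ and $\hat k\in C_0^\infty(\RR)$. For $L\ge1$ there are a function $k_L$ supported in $[-L,L]$ and a Schwartz function $k_L^0$ with $\supp\hat k_L^0\subset\supp\hat k+[-\gamma,\gamma]$, such that $|k_L|,|k_L^0|\le|k|$ and
\[
\lim_{L\to\infty}\|k_L-k\|_1=0,\qquad\|k_L-k_L^0\|_1\le3\|k\|_1\e^{-\gamma L/2}.
\]
\end{lemma}

\begin{proof}
Let $\mu_L$ be the centred Gaussian measure of variance $\gamma/L$, so that $\int d\mu_L(q)\,\e^{-iqs}=\e^{-\gamma s^2/2L}$. Put
\[
k_L(s)=k(s)\,\e^{-\gamma s^2/2L}\,\one_{[-L,L]}(s),\qquad k_L^0(s)=k(s)\int_{|q|\le\gamma}d\mu_L(q)\,\e^{-iqs}.
\]
The last estimate follows from $\mu_L(|q|>\gamma)\le2\e^{-\gamma L/2}$ and from $\e^{-\gamma s^2/2L}\le\e^{-\gamma L/2}$ for $|s|\ge L$. The other properties are immediate.
\end{proof}

\begin{lemma}\label{commute}
In any local net, $Q_+^\out(B_+)$ and $Q_-^\out(B_-)$ commute on $\D$ for all $B_\pm\in\hat\LL_{\pm,e_\pm}$.
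\end{lemma}

\begin{proof}
On each $E(\De)\hil$ the approximants are uniformly bounded, and they map it into a fixed subspace of bounded energy. So limits of products are products of limits, and it suffices to show that $[Q_+^{T,\eta}(B_+),Q_-^{T,\eta'}(B_-)]\to0$ for fixed $\eta,\eta'$.

For large $T$ and $t,t'\in\supp h_T$ we have $t,t'\ge T/2$ and $|t-t'|\le cT^\nu$. The norm of the commutator is at most the supremum over such $t,t'$ of
\[
\int_{\xb\ge0\ge\xb'}d\xb\,d\xb'\,f_+^\eta(\xb/t)\,\big\|[(B_+^*B_+)(t,\xb),(B_-^*B_-)(t',\xb')]\big\| .
\]
Where $\xb-\xb'\ge2cT^\nu$, almost locality bounds the integrand by $C(\xb-\xb')^{-3}$. This part contributes $O(T^{-\nu})$. The remaining region has area $O(T^{2\nu})$. On it $f_+^\eta(\xb/t)=O(T^{-N(1-\nu)})$ for every $N$, because $f_+^\eta$ is smooth and vanishes on $(-\infty,0]$.
\end{proof}

\end{document}
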